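\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{titlesec}
\titlelabel{\thetitle.\,\,}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{repA}{Theorem \ref{thmA}}
\newtheorem*{repB}{Theorem \ref{thmB}}
\newtheorem*{repC}{Theorem \ref{thmC}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\wsat}{\mathrm{wsat}}

\begin{document}

\title{\bf\Large Weak saturation of complete multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For a graph $F$, the $F$-bootstrap percolation process on $K_n$ starts from a set of active edges and activates an edge whenever it is the only inactive edge of a copy of $F$. The weak saturation number $\wsat(n,F)$ is the least number of initial edges from which the process reaches all of $K_n$. If $F$ has minimum degree $\delta\geqslant1$, then $\wsat(n,F)\leqslant(\delta-1)n+O(1)$. Using a polynomial technique, we prove that equality holds for every complete multipartite graph $K_{a_1,\ldots,a_k}$ with $a_k-1\geqslant\sum_{i<k}(a_i-1)$. We also prove that equality fails for the graph with $k\geqslant3$ parts of size $t\geqslant2$ whenever $(k,t)\neq(3,2)$. This gives a negative answer to a question of Kronenberg, Martins and Morrison in all of its open cases except the octahedron. Moreover, the coefficient of $n$ for these graphs lies between $\lfloor(k-\sqrt{k})t\rfloor$ and $(k-\frac18\log_2k)t$.
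\end{abstract}

\section{Introduction}

Weak saturation was introduced in 1968 by Bollob\'as \cite{bol} and is nowadays often described as a bootstrap percolation process on edges. Upper bounds on weak saturation numbers come from explicit constructions, while most of the sharp lower bounds come from linear algebra. Even the leading term is known for rather few families of graphs.

All graphs considered here are finite and simple, and $V(G)$ and $E(G)$ stand for the sets of vertices and edges of a graph $G$. Given a graph $F$, the {\sl $F$-bootstrap percolation process} on the complete graph $K_n$ starts with a set $E_0$ of active edges. For $i\geqslant1$, the set of active edges after step $i$ is
\[
E_i=E_{i-1}\cup\left\{e\in E(K_n)\,\left|\,
\begin{array}{l}
\text{Some copy $F'$ of $F$ in $K_n$}\\
\text{satisfies $E(F')\setminus E_{i-1}=\{e\}$.}
\end{array}\right.\right\}.
\]
We call $E_0$ a {\sl percolating set} if every edge is eventually active. The {\sl weak saturation number} $\wsat(n,F)$ is the smallest size of a percolating set. Alon \cite{alon} showed that $\wsat(n,F)/n$ converges for every $F$. If $F$ has minimum degree $\delta\geqslant2$, then
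\begin{equation}\label{general}
\left(\frac{\delta}{2}-\frac{1}{\delta+1}\right)n-O(1)\leqslant\wsat(n,F)\leqslant(\delta-1)n+O(1),
\end{equation}
see \cite{fgj,tz}. The upper bound, which is also valid for $\delta=1$, is obtained by starting from a clique and attaching every further vertex by $\delta-1$ edges.

We use the following notation. The complete multipartite graph with parts of sizes $a_1,\ldots,a_k$ is written as $K_{a_1,\ldots,a_k}$, where always $k\geqslant2$ and $1\leqslant a_1\leqslant\cdots\leqslant a_k$. For this graph, we put
\[
N=a_1+\cdots+a_k,\qquad t=a_k\qquad\text{and}\qquad\delta=N-t,
\]
so that $\delta$ is its minimum degree. As in \cite{kmm}, we write $K_t^k$ when all $k$ parts have size $t$. The constants implied by $O(1)$ depend only on the graph.

Lov\'asz \cite{lov} determined $\wsat(n,K_k)$, and further proofs were given by Frankl \cite{fra}, Kalai \cite{kal} and Alon \cite{alon}. Kalai \cite{kal} found $\wsat(n,K_{t,t})$ for large $n$. Kronenberg, Martins and Morrison \cite{kmm} extended the range of $n$ and showed that the upper bound in \eqref{general} is tight for every complete bipartite graph. More results on complete bipartite graphs appear in \cite{avz,mmt2}, and multipartite host graphs and hypergraphs are treated in \cite{btt,ter}.

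Two questions on graphs with more than two parts were raised in \cite{kmm}. Question 4 of that paper asks for $\wsat(n,K_{a_1,\ldots,a_k})$. We approach it through the polynomial technique of Hambardzumyan, Hatami and Qian \cite{ham}, together with the edge coloring of complete graphs by which Miralaei, Mohammadian and Tayfeh-Rezaie \cite{mmt} determined the weak saturation numbers of stars in Hamming graphs. This answers the question up to an additive constant whenever the largest part is large enough.

\begin{theorem}\label{thmA}
Let $F=K_{a_1,\ldots,a_k}$, $n\geqslant N$ and $d=\min\{\delta-1,\lfloor\frac{N+k}{2}\rfloor-2\}$. Then,
\[
\wsat(n,F)\geqslant dn-\binom{d+1}{2}.
\]
In particular, $\wsat(n,F)=(\delta-1)n+O(1)$ if $a_k-1\geqslant\sum_{i<k}(a_i-1)$.
\end{theorem}

\noindent Complete graphs and complete bipartite graphs satisfy the last condition, and so does $K_{a,b,c}$ for $c\geqslant a+b-1$. The theorem also yields the exact value of $\wsat(n,K_{1,\ldots,1,t,t})$, see Remark \ref{exact}.

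For $K_t^k$, a percolating set of size $((k-1)t-1)n+O(1)$ is constructed in \cite{kmm}. It is optimal if $t=1$ or $k=2$, and Question 1 of that paper asks whether it is always optimal for large $n$. We show that even its leading term can be improved in all the other cases, with the possible exception of the octahedron $K_{2,2,2}$.

\begin{theorem}\label{thmB}
Let $k\geqslant3$ and $t\geqslant2$ with $(k,t)\neq(3,2)$. Then,
\[
\wsat\left(n,K_t^k\right)\leqslant\big((k-1)t-1-\varepsilon\big)n+O(1),\quad\text{where}\quad\varepsilon=\frac{(t-1)\big((k-2)t-2\big)}{2(kt-2)}>0.
\]
\end{theorem}

\noindent For example, the coefficient of $n$ for $K_{t,t,t}$ lies between $\frac32t-1$ and $\frac{11}{6}t$ by Theorems \ref{thmA} and \ref{thmB}, whereas \eqref{general} only places it between roughly $t$ and $2t$. A recursive construction shows that the saving per vertex is unbounded as the number of parts grows, even for fixed $t$.

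\begin{theorem}\label{thmC}
Let $k\geqslant3$ and $t\geqslant2$. Then,
\[
\left\lfloor\big(k-\sqrt{k}\big)t\right\rfloor n-O(1)\leqslant\wsat\left(n,K_t^k\right)\leqslant\left(k-\frac{\log_2k}{8}\right)tn+O(1).
\]
\end{theorem}

\noindent The lower bound here is a dimension count which can also be derived from the rank formula of Kalai \cite{kal}. It shows that the construction of \cite{kmm} is within a factor $1+O(k^{-1/2})$ of the optimum for large $n$.

Section \ref{method} adapts the polynomial technique from stars to arbitrary graphs. Section \ref{main} contains our constructions, the polynomials needed for complete multipartite graphs, and the proofs of the three theorems.

\section{The polynomial method}\label{method}

This section reduces lower bounds on $\wsat(n,F)$ to the existence of certain polynomials in two variables. We start from the dual form of a principle due to Kalai \cite{kal} and to Balogh, Bollob\'as, Morris and Riordan \cite{bbmr}.

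\begin{lemma}[\cite{bbmr,kal}]\label{dual}
Let $U$ be a vector space of functions $E(K_n)\rightarrow\mathbb{C}$. Suppose that, for every copy $F'$ of $F$ in $K_n$ and every $e\in E(F')$, each member of $U$ which vanishes on $E(F')\setminus\{e\}$ also vanishes on $e$. Then, $\wsat(n,F)\geqslant\dim U$.
\end{lemma}

\begin{proof}
A member of $U$ which vanishes on a percolating set $E_0$ vanishes on every $E_i$, by induction on $i$. So, restriction to $E_0$ is injective on $U$.
\end{proof}

From now on, fix real numbers $\gamma_v$ for $v\in V(K_n)$ which are algebraically independent over $\mathbb{Q}$. In \cite{ham}, a polynomial is placed at each vertex, and the two polynomials at the ends of an edge are required to agree at the color of that edge. In \cite{mmt}, the edge $uv$ of a complete graph receives the color $\gamma_u\gamma_v$. If the polynomial at $v$ is written as $P_v(x/\gamma_v)$, then the requirement becomes $P_u(\gamma_v)=P_v(\gamma_u)$. For bounded degrees, its solutions form a space of bounded dimension, which suits stars. To obtain a dimension linear in $n$, we record the amount by which the requirement fails.

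\begin{definition}
For an integer $d\geqslant0$, let $U(n,d)$ be the vector space of all functions $\varphi:E(K_n)\rightarrow\mathbb{C}$ of the form
\begin{equation}\label{defect}
\varphi(uv)=\frac{P_u(\gamma_v)-P_v(\gamma_u)}{\gamma_u-\gamma_v},
\end{equation}
where $\{P_v\}_{v\in V(K_n)}$ are complex polynomials of degree at most $d-1$.
\end{definition}

Up to scaling, the linear map in \eqref{defect} is Kalai's hyperconnectivity matrix \cite{kal} for points on the moment curve. This special case was studied in rigidity theory by Crespo Ruiz and Santos \cite{cs}. The next lemma is therefore known, and we include its short proof.

\begin{lemma}\label{dim}
If $n\geqslant d+1$, then $\dim U(n,d)\geqslant dn-\binom{d+1}{2}$.
\end{lemma}

\begin{proof}
The families $\{P_v\}$ form a space of dimension $dn$. Fix a set $S$ of $d+1$ vertices. It suffices to show that a family in the kernel of \eqref{defect} is determined by the $\binom{d+1}{2}$ values $P_u(\gamma_v)=P_v(\gamma_u)$ on the edges $uv$ inside $S$. Suppose that these values are zero. For $u\in S$, the polynomial $P_u$ has $d$ roots and so is zero. For $v\notin S$, we then have $P_v(\gamma_u)=P_u(\gamma_v)=0$ for all $u\in S$, and hence $P_v=0$.
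\end{proof}

Let $\mathcal{A}_m$ be the space of complex polynomials $B(x,y)$ which have degree at most $m$ in each variable and satisfy $B(x,y)=-B(y,x)$. Its dimension is $\binom{m+1}{2}$. For a subgraph $F'$ of $K_n$, we say that $B$ {\sl detects} an edge $uv$ of $F'$ if $B(\gamma_u,\gamma_v)\neq0$, while $B(\gamma_w,\gamma_{w'})=0$ for all $w,w'\in V(F')$ which are nonadjacent in $F'$.

\begin{proposition}\label{criterion}
Let $F$ be a graph on $N\leqslant n$ vertices and let $0\leqslant d\leqslant N-1$. Suppose that every edge of every copy of $F$ in $K_n$ is detected by a member of $\mathcal{A}_{N-d-1}$. Then, $\wsat(n,F)\geqslant dn-\binom{d+1}{2}$.
\end{proposition}

\begin{proof}
Let $F'$ be a copy of $F$ with vertex set $S$ and let $B\in\mathcal{A}_{N-d-1}$ detect $e\in E(F')$. For $v\in S$, put
\[
\lambda_v=\prod_{w\in S\setminus\{v\}}\frac{1}{\gamma_v-\gamma_w}.
\]
Comparing the coefficients of $x^{N-1}$ in the Lagrange interpolation formula gives $\sum_{v\in S}\lambda_vh(\gamma_v)=0$ for every polynomial $h$ of degree at most $N-2$. Let $\varphi$ be as in \eqref{defect}. For each $u\in S$, the polynomial $B(\gamma_u,x)P_u(x)$ has degree at most $N-2$. Therefore,
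\[
0=\sum_{u\in S}\lambda_u\sum_{v\in S}\lambda_vB(\gamma_u,\gamma_v)P_u(\gamma_v)=\sum_{uv\in E(F')}\lambda_u\lambda_v(\gamma_u-\gamma_v)B(\gamma_u,\gamma_v)\varphi(uv),
\]
where the second equality follows by combining the terms $(u,v)$ and $(v,u)$. The coefficient of $\varphi(e)$ is nonzero. So, Lemma \ref{dual} applies to $U(n,d)$, and Lemma \ref{dim} finishes the proof.
\end{proof}

\section{Percolating sets for complete multipartite graphs}\label{main}

Throughout this section, $F=K_{a_1,\ldots,a_k}$. The part of size $a_k=t$ in a copy of $F$ is called its {\sl last part}. A set of vertices is {\sl full} if all edges inside it are active. We build percolating sets while the process is running, and we say that we {\sl buy} an edge when we add it to $E_0$. This is legitimate, since activating an edge earlier never prevents the activation of another edge.

We begin with the constructions. The first lemma is a form of the usual gluing argument for weak saturation, compare \cite{alon,fgj}.

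\begin{lemma}\label{merge}
Let $Q$ be a full set with $|Q|\geqslant N-1$.
\begin{itemize}
\item[{\rm(i)}] If $v\notin Q$ is joined to $Q$ by at least $\delta-1$ active edges, then $Q\cup\{v\}$ becomes full.
\item[{\rm(ii)}] If $Q'$ is full and $|Q\cap Q'|=u\leqslant\delta$, then $Q\cup Q'$ can be made full by buying at most $\binom{\delta-u}{2}$ edges.
\end{itemize}
\end{lemma}

\begin{proof}
Let $vy$ be an inactive edge with $y\in Q$. Distribute $y$ and $\delta-1$ vertices of $Q$ which are joined to $v$ by active edges among the first $k-1$ parts. Form the last part from $v$ and $t-1$ other vertices of $Q$. The only inactive edge of this copy is $vy$, proving (i).

For (ii), add the vertices of $Q'\setminus Q$ one at a time. After $i$ of them have been added, the next one is joined to the current full set by at least $u+i$ active edges. By (i), it is enough to buy $\max\{0,\delta-1-u-i\}$ more. These numbers add up to at most $\binom{\delta-u}{2}$.
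\end{proof}

Next, we create a new full set cheaply. The idea is to enlarge the last part of a copy of $F$ and to activate the edges inside it by bootstrap percolation with stars. It is a variant of the construction in \cite{kmm}. Let
\[
b=\begin{cases}t&\text{if }a_1\geqslant2,\\ t-1&\text{if }a_1=1.\end{cases}
\]

\begin{lemma}\label{complete}
Let $t\geqslant2$ and let $F'$ be a copy of $F$ with at most one inactive edge whose last part contains a full set $X$ of size $b$. Let $Z$ be a set of $t-2$ vertices outside $V(F')$. Then, $V(F')\cup Z$ can be made full by buying at most $(\delta-1)|Z|$ edges.
\end{lemma}

\begin{proof}
Let $T_0$ be the last part of $F'$ and put $D=V(F')\setminus T_0$ and $T=T_0\cup Z$. So, $|D|=\delta$ and $|T|=2t-2$. All edges of $F'$ become active. For each $z\in Z$, buy $\delta-1$ edges from $z$ to $D$. The remaining edge from $z$ to $D$ is activated by the copy obtained from $F'$ by replacing a vertex of $T_0$ with $z$. Now, all edges between $D$ and $T$ are active.

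We claim that if $v\in T$ is incident to at least $b-1$ active edges inside $T$, then every inactive edge $vy$ with $y\in T$ becomes active. Let $L$ consist of $y$ and the other ends of $b-1$ such active edges. If $b=t$, take $L$ as the last part and replace one vertex of $D$ with $v$. If $b=t-1$, then the first part of $F'$ is a single vertex $w$. In this case, take $L\cup\{w\}$ as the last part and $\{v\}$ as the first part, keeping the other parts. In both cases, we get a copy of $F$ whose only inactive edge is $vy$, proving the claim.

The claim applies to every vertex of $X$. After that, each vertex of $T\setminus X$ is joined to $X$ by $b$ active edges, and so the claim applies to it as well. Hence, $T$ becomes full.

Finally, let $u,u'$ be distinct vertices of a part $A\subseteq D$ of $F'$. Replace $A$ with $u$ and $|A|-1$ vertices of $T$, and form the last part from $u'$ and $t-1$ other vertices of $T$. This is possible as $|A|+t-2\leqslant|T|$. All edges of this copy other than $uu'$ are active, so $uu'$ becomes active.
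\end{proof}

\begin{lemma}\label{upper}
Let $t\geqslant2$ and suppose that $s=\sum_{i<k}\binom{a_i}{2}-\binom{b}{2}-t+1$ is positive. Then,
\[
\wsat(n,F)\leqslant\left(\delta-1-\frac{s}{N+t-b-2}\right)n+O(1).
\]
\end{lemma}

\begin{proof}
From $\binom{\delta}{2}\geqslant\sum_{i<k}\binom{a_i}{2}>\binom{b}{2}$, we get $\delta>b$. Buy all edges inside a set $Q$ of $N$ vertices. We enlarge the full set $Q$ in rounds.

In each round, choose $X\subseteq Q$ with $|X|=b$ and a copy $F'$ of $F$ such that $V(F')\cap Q=X$ and $X$ lies in the last part of $F'$. Buy all edges of $F'$ but one. Apply Lemma \ref{complete} with a set $Z$ of $t-2$ further vertices outside $Q$, and then merge $V(F')\cup Z$ with $Q$ by Lemma \ref{merge}\,(ii). The round adds $N+t-b-2$ vertices to $Q$. Since
\[
|E(F)|=\binom{\delta}{2}-\sum_{i<k}\binom{a_i}{2}+t\delta
\qquad\text{and}\qquad
\binom{\delta}{2}+\binom{\delta-b}{2}=(\delta-1)(\delta-b)+\binom{b}{2},
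\]
the number of edges bought in the round is at most
\[
|E(F)|-1+(\delta-1)(t-2)+\binom{\delta-b}{2}=(\delta-1)(N+t-b-2)-s.
\]
When too few vertices remain for another round, add them by Lemma \ref{merge}\,(i) at a total cost of $O(1)$ edges.
\end{proof}

For balanced graphs, the merging step can itself be made cheaper. We place a third full set halfway between the two given ones and proceed recursively.

\begin{lemma}\label{recursive}
Let $F=K_t^k$ with $t\geqslant2$, let $q=\lfloor t^2/4\rfloor$ and let $h\geqslant0$ be an integer with $2^h\leqslant k-1$. Let $Q,Q'$ be full sets of size at least $kt$ with $|Q\cap Q'|=(k-2^h)t$, and let $Z$ be a set of $(2^h-1)(t-2)$ vertices outside $Q\cup Q'$. Then, $Q\cup Q'\cup Z$ can be made full by buying at most $(\delta-1)|Z|+g_h$ edges, where
\[
g_h=\binom{2^h}{2}t^2-h2^hq.
\]
\end{lemma}

\begin{proof}
We use induction on $h$. The case $h=0$ is Lemma \ref{merge}\,(ii) with $u=\delta$. Let $h\geqslant1$ and choose sets $Y\subseteq Q\setminus Q'$ and $Y'\subseteq Q'\setminus Q$ of size $2^{h-1}t$ each. Partition $Y\cup Y'$ into $2^h$ sets of size $t$ so that half of them contain $\lfloor t/2\rfloor$ vertices of $Y$ and the other half contain $\lceil t/2\rceil$ vertices of $Y$. Also, partition $Q\cap Q'$ into $k-2^h\geqslant1$ sets of size $t$. These $k$ sets are the parts of a copy $F'$ of $F$. We take its last part inside $Q\cap Q'$, so that this part is full.

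Every inactive edge of $F'$ joins $Y$ to $Y'$, and $F'$ has exactly $4^{h-1}t^2-2^hq$ edges between these two sets. Buy them. By Lemma \ref{complete}, we obtain a full set $R$ consisting of $V(F')$ and $t-2$ vertices of $Z$.

The set $R\cap Q=(Q\cap Q')\cup Y$ has size $(k-2^{h-1})t$. So, the induction hypothesis gives a full set $R'$ consisting of $R\cup Q$ and $(2^{h-1}-1)(t-2)$ further vertices of $Z$. The set $R'\cap Q'=(Q\cap Q')\cup Y'$ also has size $(k-2^{h-1})t$. Applying the induction hypothesis again, with the remaining vertices of $Z$, makes $Q\cup Q'\cup Z$ full. Altogether, we have bought at most
\[
(\delta-1)|Z|+4^{h-1}t^2-2^hq+2g_{h-1}=(\delta-1)|Z|+g_h
\]
edges.
\end{proof}

We now turn to lower bounds. The polynomials required by Proposition \ref{criterion} will come from a rational function which is constant on each part and takes different values on different parts. The gain is that a part of size $a$ imposes only $a-1$ conditions on such a function, although it contains $\binom{a}{2}$ nonadjacent pairs. The same mechanism underlies the classical Poncelet--Darboux theorem.

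\begin{lemma}\label{rational}
Let $k\geqslant2$ and $m\geqslant1$. Let $S$ be the disjoint union of nonempty sets $A_1,\ldots,A_k$ such that $|A_i|\leqslant m$ for all $i$ and $|S|-k\leqslant2m-2$. If the numbers $\{\xi_u\}_{u\in S}$ are algebraically independent over $\mathbb{Q}$, then there are complex polynomials $f,g$ of degree at most $m$ and distinct complex numbers $c_1,\ldots,c_k$ such that
\begin{equation}\label{fibers}
g(\xi_u)\neq0\quad\text{and}\quad f(\xi_u)=c_ig(\xi_u)\qquad\text{for all $i$ and all $u\in A_i$.}
\end{equation}
\end{lemma}

\begin{proof}
As $k\geqslant2$, we may enlarge the sets $A_i$, adjoining new algebraically independent numbers, and assume that $|S|-k=2m-2$. Let $\Omega$ be the set of all tuples $\xi\in\mathbb{C}^S$ for which the conclusion holds.

It is enough to show that $\Omega$ has nonempty interior. Indeed, $\Omega$ is a coordinate projection of a set defined by conditions of the forms $p=0$ and $p\neq0$, where each $p$ is a polynomial with rational coefficients. By quantifier elimination for algebraically closed fields, $\Omega$ is a finite union of sets of the same kind. If $\Omega$ has nonempty interior, then one of these sets is nonempty and involves no nontrivial equation. That set contains every algebraically independent tuple.

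Choose $w_i\in A_i$ for each $i$. List the other $2m-2$ elements of $S$ part by part. For $j=1,\ldots,m-1$, let $u_j$ and $v_j$ be the elements in positions $j$ and $j+m-1$, say $u_j\in A_{\alpha(j)}$ and $v_j\in A_{\beta(j)}$. Each part occupies at most $m-1$ consecutive positions, so $\alpha(j)\neq\beta(j)$. We use
\[
y_i=\xi_{w_i},\qquad x_j=\xi_{u_j}\qquad\text{and}\qquad\eta_j=\xi_{v_j}-\xi_{u_j}
\]
as coordinates on $\mathbb{C}^S$ and look for $f/g$ in the form
\[
R(x)=x+\sum_{j=1}^{m-1}\frac{\eta_jr_j}{x-x_j-\eta_js_j}.
\]
Let $R_j$ be $R$ with the $j$th fraction omitted. If all $\eta_j$ are nonzero, then the conditions $R(\xi_u)=c_i$ for $u\in A_i$ read
\begin{equation}\label{system}
R(y_i)=c_i,\qquad R_j(x_j)-\frac{r_j}{s_j}=c_{\alpha(j)},\qquad R_j(x_j+\eta_j)+\frac{r_j}{1-s_j}=c_{\beta(j)}.
\end{equation}
We regard \eqref{system} as a system in the unknowns $c_i,s_j,r_j$.

Consider a point of $\mathbb{C}^S$ at which all $\eta_j$ are zero and all the numbers $y_i,x_j$ are distinct. There, $R(x)=R_j(x)=x$ and \eqref{system} has the solution
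\[
c_i=y_i,\qquad s_j=\frac{y_{\beta(j)}-x_j}{y_{\beta(j)}-y_{\alpha(j)}},\qquad r_j=s_j\big(x_j-y_{\alpha(j)}\big).
\]
Note that $s_j\notin\{0,1\}$ and $r_j\neq0$. No denominator in \eqref{system} vanishes at this solution, so the system is holomorphic near it. Its Jacobian matrix with respect to the unknowns is block triangular at this solution. One diagonal block is the negative of an identity matrix, and the others have determinants
\[
\det\begin{bmatrix}r_j/s_j^2&-1/s_j\\[1mm] r_j/(1-s_j)^2&1/(1-s_j)\end{bmatrix}=\frac{r_j}{s_j^2(1-s_j)^2}\neq0.
\]
By the implicit function theorem, the solution extends continuously to a neighborhood of the chosen point. After shrinking the neighborhood, the numbers $c_i$ remain distinct and the denominators in \eqref{system} remain nonzero.

Take any point of this neighborhood at which all $\eta_j$ are nonzero. Put $g(x)=\prod_j(x-x_j-\eta_js_j)$ and $f=Rg$. Both are polynomials of degree at most $m$. The $j$th factor of $g$ takes the nonzero values $-\eta_js_j$ at $\xi_{u_j}$ and $\eta_j(1-s_j)$ at $\xi_{v_j}$. Its values at the other numbers $\xi_u$ are among the denominators in \eqref{system}. Hence, \eqref{fibers} holds. These points form a nonempty open subset of $\Omega$, as required.
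\end{proof}

We can now prove the theorems stated in the introduction.

\begin{repA}
Let $F=K_{a_1,\ldots,a_k}$, $n\geqslant N$ and $d=\min\{\delta-1,\lfloor\frac{N+k}{2}\rfloor-2\}$. Then,
\[
\wsat(n,F)\geqslant dn-\binom{d+1}{2}.
\]
In particular, $\wsat(n,F)=(\delta-1)n+O(1)$ if $a_k-1\geqslant\sum_{i<k}(a_i-1)$.
\end{repA}

\begin{proof}
Let
\[
m=N-d-1=\max\left\{t,\left\lceil\frac{N-k}{2}\right\rceil+1\right\}.
\]
Then, Lemma \ref{rational} applies to the parts $A_1,\ldots,A_k$ of any copy $F'$ of $F$, with $\xi_u=\gamma_u$. The polynomial $B(x,y)=f(x)g(y)-f(y)g(x)$ belongs to $\mathcal{A}_m$. For $u\in A_i$ and $v\in A_j$, it follows from \eqref{fibers} that
\[
B(\gamma_u,\gamma_v)=(c_i-c_j)g(\gamma_u)g(\gamma_v),
\]
which is zero exactly when $i=j$. So, $B$ detects every edge of $F'$ and Proposition \ref{criterion} gives the lower bound.

The condition $a_k-1\geqslant\sum_{i<k}(a_i-1)$ means that $N-k\leqslant2t-2$. In this case, $m=t$ and $d=\delta-1$, so the lower bound matches the upper bound in \eqref{general}.
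\end{proof}

\begin{remark}\label{exact}
Let $F=K_{1,\ldots,1,t,t}$ with $k\geqslant3$ and $t\geqslant2$, and let $n\geqslant N+t-2$. Then,
\[
\wsat(n,F)=(\delta-1)n-\binom{\delta}{2}.
\]
The lower bound is Theorem \ref{thmA}. For the upper bound, buy all edges but one of a copy of $F$ and all edges among $b=t-1$ vertices of its last part. Applying Lemma \ref{complete} and then Lemma \ref{merge}\,(i), we get a percolating set of size at most
\[
\binom{\delta}{2}-\binom{t}{2}+t\delta-1+\binom{t-1}{2}+(\delta-1)(n-N)=(\delta-1)n-\binom{\delta}{2}.
\]
\end{remark}

\begin{repB}
Let $k\geqslant3$ and $t\geqslant2$ with $(k,t)\neq(3,2)$. Then,
\[
\wsat\left(n,K_t^k\right)\leqslant\big((k-1)t-1-\varepsilon\big)n+O(1),\quad\text{where}\quad\varepsilon=\frac{(t-1)\big((k-2)t-2\big)}{2(kt-2)}>0.
\]
\end{repB}

\begin{proof}
For $F=K_t^k$, we have $b=t$, $\delta=(k-1)t$ and $N+t-b-2=kt-2$. The number $s$ in Lemma \ref{upper} is
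\[
(k-2)\binom{t}{2}-t+1=\frac{(t-1)\big((k-2)t-2\big)}{2}.
\]
Our assumptions give $(k-2)t\geqslant3$. So, $s>0$ and Lemma \ref{upper} applies.
\end{proof}

\begin{repC}
Let $k\geqslant3$ and $t\geqslant2$. Then,
\[
\left\lfloor\big(k-\sqrt{k}\big)t\right\rfloor n-O(1)\leqslant\wsat\left(n,K_t^k\right)\leqslant\left(k-\frac{\log_2k}{8}\right)tn+O(1).
\]
\end{repC}

\begin{proof}
Let $F=K_t^k$, $d=\lfloor(k-\sqrt{k})t\rfloor$ and $m=N-d-1=\lceil t\sqrt{k}\rceil-1$. Then,
\[
\dim\mathcal{A}_m=\binom{m+1}{2}\geqslant\frac{kt^2-t\sqrt{k}}{2}>k\binom{t}{2}.
\]
Let $F'$ be a copy of $F$ and let $\mathbb{K}$ be the field generated over $\mathbb{Q}$ by $\{\gamma_u\}_{u\in V(F')}$. As $F'$ has $k\binom{t}{2}$ nonadjacent pairs, there is a nonzero $B\in\mathcal{A}_m$ with coefficients in $\mathbb{K}$ such that $B(\gamma_w,\gamma_{w'})=0$ for all such pairs $w,w'$. Since $m<N$, we have $B(\gamma_u,\gamma_v)\neq0$ for some $u,v\in V(F')$. So, $uv$ is an edge of $F'$ which is detected by $B$.

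Every edge of $F'$ is the image of $uv$ under an automorphism $\pi$ of $F'$. By algebraic independence, $\gamma_w\mapsto\gamma_{\pi(w)}$ defines an automorphism of $\mathbb{K}$. Applying it to the coefficients of $B$ gives a member of $\mathcal{A}_m$ which detects $\pi(u)\pi(v)$. The lower bound now follows from Proposition \ref{criterion}.

For the upper bound, let $h=\lfloor\log_2(k-1)\rfloor$, $p=2^h$ and $q=\lfloor t^2/4\rfloor$. As in the proof of Lemma \ref{upper}, we start from a full set $Q$ of size $kt$ and enlarge it in rounds. In each round, take a copy $F'$ of $F$ which has $k-p$ parts inside $Q$, including the last part, and $p$ parts outside $Q$. Buy its $p(k-p)t^2+\binom{p}{2}t^2$ edges which do not lie inside $Q$. Apply Lemma \ref{complete} with $t-2$ new vertices, and merge the resulting full set with $Q$ by Lemma \ref{recursive}, using $(p-1)(t-2)$ more new vertices. The round adds $p(2t-2)$ vertices to $Q$, and the number of edges bought is at most
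\[
p(k-p)t^2+2\binom{p}{2}t^2-hpq+(\delta-1)p(t-2)\leqslant p(2t-2)\delta-hpq.
\]
We have $q\geqslant(t^2-1)/4$ and $h+1\geqslant\log_2k$. So, the cost per added vertex is at most
\[
\delta-\frac{hq}{2t-2}\leqslant(k-1)t-\frac{h(t+1)}{8}\leqslant\left(k-\frac{\log_2k}{8}\right)t.
\]
The initial set and the vertices left after the last round cost $O(1)$ edges, which completes the proof.
\end{proof}

The octahedron is the only case of Question 1 in \cite{kmm} that we leave undecided. Theorem \ref{thmA} gives $\wsat(n,K_{2,2,2})\geqslant2n-3$, while the construction of \cite{kmm} has $3n-6$ edges. It would also be interesting to find the order of growth in $k$ of $kt-\lim_{n\to\infty}\wsat(n,K_t^k)/n$ for fixed $t\geqslant2$, which lies between $\log k$ and $\sqrt{k}$ by Theorem \ref{thmC}.

\begin{thebibliography}{99}
\small

\bibitem{avz} M. Akhmejanova, I. Vorobyev and M. Zhukovskii, Weak saturation numbers of large complete bipartite graphs, arXiv:2508.19435.

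\bibitem{alon} N. Alon, An extremal problem for sets with applications to graph theory, J. Combin. Theory Ser. A 40 (1985), 82--89.

\bibitem{bbmr} J. Balogh, B. Bollob\'as, R. Morris and O. Riordan, Linear algebra and bootstrap percolation, J. Combin. Theory Ser. A 119 (2012), 1328--1335.

\bibitem{bol} B. Bollob\'as, Weakly $k$-saturated graphs, in: Beitr\"age zur Graphentheorie, Teubner, Leipzig, 1968, 25--31.

\bibitem{btt} D. Bulavka, M. Tancer and M. Tyomkyn, Weak saturation of multipartite hypergraphs, arXiv:2109.03703.

\bibitem{cs} L. Crespo Ruiz and F. Santos, Bar-and-joint rigidity on the moment curve coincides with cofactor rigidity on a conic, Comb. Theory 3 (2023).

\bibitem{fgj} R.J. Faudree, R.J. Gould and M.S. Jacobson, Weak saturation numbers for sparse graphs, Discuss. Math. Graph Theory 33 (2013), 677--693.

\bibitem{fra} P. Frankl, An extremal problem for two families of sets, European J. Combin. 3 (1982), 125--127.

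\bibitem{ham} L. Hambardzumyan, H. Hatami and Y. Qian, Lower bounds for graph bootstrap percolation via properties of polynomials, J. Combin. Theory Ser. A 174 (2020), 105253.

\bibitem{kal} G. Kalai, Hyperconnectivity of graphs, Graphs Combin. 1 (1985), 65--79.

\bibitem{kmm} G. Kronenberg, T. Martins and N. Morrison, Weak saturation numbers of complete bipartite graphs in the clique, J. Combin. Theory Ser. A 178 (2021), 105357; arXiv:2004.01289.

\bibitem{lov} L. Lov\'asz, Flats in matroids and geometric graphs, in: Combinatorial Surveys, Academic Press, London, 1977, 45--86.

\bibitem{mmt} M. Miralaei, A. Mohammadian and B. Tayfeh-Rezaie, Bootstrap percolation on the Hamming graphs, arXiv preprint, March 2024.

\bibitem{mmt2} M. Miralaei, A. Mohammadian and B. Tayfeh-Rezaie, The weak saturation number of $K_{2,t}$, arXiv:2211.10939.

\bibitem{ter} N. Terekhov, Weak saturation of tensor product of cliques, arXiv:2604.07109.

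\bibitem{tz} N. Terekhov and M. Zhukovskii, Weak saturation in graphs: a combinatorial approach, J. Combin. Theory Ser. B 172 (2025).

\end{thebibliography}

\end{document}
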